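# Optimal Stepsizes and the Best Transient Time of Distributed Stochastic Gradient Descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of $n$ agents minimizes an average of smooth, strongly convex functions by distributed stochastic gradient descent (DSGD). Pu, Olshevsky and Paschalidis showed that, under the standard diminishing stepsizes, DSGD needs $\Theta(n/(1-\rho_w)^2)$ iterations to reach the centralized rate, where $1-\rho_w$ is the spectral gap of the mixing matrix. We determine what the best stepsizes achieve. For every mixing matrix whose diagonal is bounded away from zero, symmetric or not, the optimal transient time is $\Theta(1+N_w)$, where $N_w$ is the squared $\ell_2\to\ell_1$ norm of the Green matrix of the network. This quantity never exceeds $n/(1-\rho_w)^2$, and it can be smaller by a factor $n$ even for symmetric weights. The matching lower bound covers all stepsizes up to the reciprocal of the strong convexity constant, including stepsizes chosen in hindsight. For symmetric positive semidefinite weights we also determine the optimal error, up to universal constants, at every horizon beyond a burn-in period.

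## I. Introduction

We study the problem

$$\min_{x\in\mathbb R^p} f(x)=\frac1n\sum_{i=1}^n f_i(x),\tag{1}$$

where $n\ge2$ and each $f_i$ is a smooth, strongly convex function held by agent $i$. At iteration $k$, agent $i$ has an iterate $x_i(k)$, observes a noisy gradient $g_i(k)$ of $f_i$ there, and averages with its neighbors through a matrix $\mathbf W$. We use the noise model of [1].

**Assumption 1.** Conditionally on the samples drawn before iteration $k$, the errors $\nu_i(k)=g_i(k)-\nabla f_i(x_i(k))$ are independent across agents, have mean zero, and have second moments at most $\sigma^2+M\|\nabla f_i(x_i(k))\|^2$. Here $\sigma>0$ and $M\ge0$.

The *transient time* of DSGD is the number of iterations after which its error is within a constant factor of the centralized rate, which is of order $1/(nk)$. For the stepsizes $\theta/(\mu(k+K))$, Pu, Olshevsky and Paschalidis [1] proved that it is $\mathcal O(n/(1-\rho_w)^2)$. They also gave a matching example for symmetric $\mathbf W$.

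That example does not constrain other stepsizes. Its local Hessians coincide, so the average iterate runs centralized SGD, and the only excess error is disagreement among the agents. A final phase of zero stepsizes removes it. This leaves open which transient time belongs to DSGD itself, and we answer that question.

### A. Related Works

Koloskova et al. [2] gave a general analysis of DSGD in which the heterogeneity term is proportional to $(1-\rho_w)^{-2}$. Their lower bound, like that of [1], measures disagreement on a quadratic problem. Takezawa, Koloskova and Stich [3] sharpened the noise term using the whole spectrum of $\mathbf W$. Their heterogeneity term is unchanged, and they suggest that its dependence on the gap is inherent to DSGD.

For constant stepsizes, Larsson and Michelusi [4] and Versini, Mangold and Dieuleveut [5] describe the bias through the Green matrix and bound it by the spectral norm of that matrix. The refinements in [6], [7] depend on how the data are placed on the graph. We know of no earlier lower bound for DSGD that holds for general time-varying stepsizes.

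Shorter transient times are known for other recursions, which use correction variables, momentum, or minibatches with accelerated gossip [8]–[11]. Our results concern the unmodified DSGD recursion, and our lower bound does not apply to those methods.

Several of our ingredients have precedents. A constant phase followed by decay of order $1/k$ appears in Stich [12]. Several consensus rounds per gradient step are the idea of NEAR-DGD [13]. Nonquadratic functions that turn fluctuations into bias are used against local SGD in [14], [15]. Orthogonal noise vectors give pathwise lower bounds for SGD in [16]. Lemma 5 uses Lindley's queueing recursion, in the manner of the rising sun lemma.

### B. Main Contribution

Let $\mathbf J=\frac1n\mathbf 1\mathbf 1^\top$ and define

$$\mathbf G=\sum_{k\ge1}(\mathbf W^k-\mathbf J),\qquad N_w=\max_{s\in\{-1,1\}^n}\|\mathbf G^\top s\|^2 .$$

Our main result, Theorem 3, is that the best transient time of DSGD is $\Theta(1+N_w)$ on every network with self-weights bounded below. Replacing the sign vectors by the sphere of radius $\sqrt n$ shows that $N_w\le n/(1-\rho_w)^2$. Thus the bound of [1] is a spectral relaxation of the true answer. Section V gives a symmetric network on which the transient time drops from $n^3$ to $n^2$.

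The result has two halves.

- Theorem 1 holds under the assumptions of [1], with non-increasing stepsizes that depend on the horizon. It replaces the factor $(1-\rho_w)^{-2}$ in the heterogeneity terms of [1]–[3] by a quantity that is never larger.
- Theorem 2 shows that no stepsizes in $[0,1/\mu]$ do better. It applies to adaptive rules, and it bounds the error of the network average, so a final averaging step cannot evade it.

On symmetric rings, tori and hypercubes, $N_w$ has order $n/(1-\rho_w)^2$. There the transient time of [1] cannot be improved by any such stepsizes, but the error during the transient period can. With the problem parameters fixed, the earlier bounds exceed the centralized rate at horizon $T$ by a factor $1+Y/(1-\rho_w)$, where $Y=n/((1-\rho_w)T)$. Theorem 4 and Corollary 1 show that the optimal factor is $1+\ln(1+Y)/(1-\rho_w)$.

### C. Notation

We write $\|\cdot\|$ for the Euclidean and spectral norms. The matrix $\mathbf y$ has rows $y_1,\dots,y_n$, with average $\bar y$. Let $\Pi=\mathbf I-\mathbf J$, and let $\kappa=L/\mu$ be the condition number from Assumption 3 below.

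**Assumption 2.** The matrix $\mathbf W=[w_{ij}]$ is nonnegative and doubly stochastic, and $\rho_w=\|\mathbf W-\mathbf J\|<1$.

Put $\delta=1-\rho_w$ and $t_w=\delta^{-1}\ln(en/\delta)$. We use three norms:

$$|\mathbf y|_1=\frac1n\sum_i\|y_i\|,\qquad |\mathbf y|_2=\Big(\frac1n\sum_i\|y_i\|^2\Big)^{1/2},\qquad |\mathbf y|_*=\min_{\mathbf y=\mathbf y'+\mathbf y''}\big\{|\mathbf y'|_2+\sqrt\kappa\,|\mathbf y''|_1\big\}.$$

Each is a nondecreasing function of the row norms, and doubly stochastic matrices are nonexpansive in each. Moreover,

$$|\mathbf y|_1\le|\mathbf y|_*\le\min\{|\mathbf y|_2,\sqrt\kappa|\mathbf y|_1\},\qquad|\mathbf y|_2\le\sqrt n\,|\mathbf y|_1 .$$

For integers $\tau\ge1$, let

$$\mathbf G_\tau=\sum_{k\ge\tau}\mathbf W^k\Pi,\qquad \Gamma_\tau=\max_{|\mathbf h|_2\le1}|\mathbf G_\tau\mathbf h|_*,\qquad\Gamma=\Gamma_1 .$$

Here $\mathbf h$ may have any number of columns, and by rotation $n$ columns suffice. We have $\mathbf G_1=\mathbf G$ and $\mathbf G(\mathbf I-\mathbf W)=\mathbf W\Pi$. The sequence $\Gamma_\tau$ is non-increasing, and $\Gamma_\tau\le\rho_w^\tau/\delta$.

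Finally, let $\chi$ be the least constant such that $\|(\mathbf I-\mathbf W)u\|^2\le\chi(\|u\|^2-\|\mathbf Wu\|^2)$ for all $u\in\mathbb R^n$, and put

$$\Lambda=\min\{\chi\Gamma^2,\,1/\delta\}.$$

If $\mathbf W$ is symmetric positive semidefinite, then $\chi\le1$.

**Lemma 1.** *For all $j\ge0$,*

$$|\mathbf W^j\Pi\mathbf y|_2\le e^{-j/t_w}|\mathbf y|_2,\qquad|\mathbf W^j\Pi\mathbf y|_*\le6e^{-j/t_w}|\mathbf y|_* .$$

*Also, $N_w\le n\Gamma^2\le2\kappa N_w$.*

*Proof.* We have $\rho_w^j\le(en)^{-j/t_w}$, which gives the first bound. The norm of $\mathbf W^j\Pi$ with respect to $|\cdot|_*$ is at most $\min\{2,\sqrt n\rho_w^j\}$. Use the first entry for $j<t_w$ and the second for $j\ge t_w$.

By duality, $N_w=\max_{\|u\|=1}\|\mathbf Gu\|_{\ell_1}^2$, so $N_w\le n\Gamma^2$. For a standard Gaussian vector $\omega$,

$$|\mathbf G\mathbf h|_1=\sqrt{\pi/2}\;\mathbb E|\mathbf G\mathbf h\omega|_1\le\sqrt{\pi N_w/(2n)}\;\mathbb E|\mathbf h\omega|_2\le\sqrt{\pi N_w/(2n)}\;|\mathbf h|_2 .$$

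Together with $|\cdot|_*\le\sqrt\kappa|\cdot|_1$, this gives the last inequality. ∎

Section II describes the method and proves two preliminary lemmas. Section III contains the main estimates, Section IV the theorems, and Section V examples.

## II. Distributed Stochastic Gradient Descent

DSGD is the recursion

$$\mathbf x(k+1)=\mathbf W\big(\mathbf x(k)-\alpha_k\mathbf g(k)\big).\tag{2}$$

**Assumption 3.** Each $f_i$ is $\mu$-strongly convex and has an $L$-Lipschitz gradient.

Let $x_*$ solve (1). Fix $\zeta,R>0$. Let $\mathcal P$ be the class of problems, in all dimensions, that satisfy Assumptions 1 and 3 and

$$\frac1n\sum_i\|\nabla f_i(x_*)\|^2\le\zeta^2,\qquad\frac1n\sum_i\|x_i(0)-x_*\|^2\le R^2 .$$

Put $\bar M=\sigma^2+2M\zeta^2$, and define

$$\operatorname{err}(T)=\frac1n\sum_i\mathbb E\|x_i(T)-x_*\|^2,\qquad\mathcal E(T)=\inf_{\alpha\in[0,1/\mu]^T}\ \sup_{\mathcal P}\ \operatorname{err}(T).$$

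A step longer than $1/\mu$ would overshoot the line minimum of every $\mu$-strongly convex function. For $\beta>1$, the *optimal transient time* $K_\beta$ is the least positive integer such that

$$\mathcal E(T)\le\beta\,\frac{\bar M}{n\mu^2T}\qquad\text{for all }T\ge K_\beta .$$

The benchmark in [1] has this form with $\beta=\theta^2/(2\theta-1)$, up to a constant factor.

Dividing the functions by $\mu$ and multiplying the stepsizes by $\mu$ leaves the iterates unchanged. **In all lemmas and proofs we therefore take $\mu=1$ and $L=\kappa$.**

### A. Preliminary Results

We first show that $N_w$ dominates the other network quantities when the self-weights are bounded below.

**Lemma 2.** *If $w_{ii}\ge\underline w>0$ for all $i$, then $\chi\le1/\underline w$. Moreover, $n\le C(1+N_w)$ and $t_w\le C(1+N_w)^{9/10}$, where $C$ depends only on $\underline w$.*

*Proof.* Keeping the terms with $j=i$ or $l=i$, and then using Jensen's inequality, we get

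$$\|u\|^2-\|\mathbf Wu\|^2=\frac12\sum_{i,j,l}w_{ij}w_{il}(u_j-u_l)^2\ge\underline w\sum_{i,j}w_{ij}(u_i-u_j)^2\ge\underline w\|(\mathbf I-\mathbf W)u\|^2.\tag{3}$$

This bounds $\chi$. Averaging over sign vectors gives $N_w\ge\|\mathbf G\|_F^2$. Hence $4N_w\ge\|\mathbf W-\mathbf J\|_F^2\ge\underline w^2n-1$, which bounds $n$.

Let $H=(\sqrt n+\sqrt{N_w})^2$. For $u\perp\mathbf 1$ we have $u=(\mathbf I+\mathbf G)(\mathbf I-\mathbf W)u$, so

$$\|u\|_{\ell_1}^2\le H\|(\mathbf I-\mathbf W)u\|^2.\tag{4}$$

For a nonempty proper set $S$ of agents, let $w(S)$ be the sum of $w_{ij}$ over ordered pairs separated by $S$. The vector $u=\Pi\mathbf 1_S$ has $\|u\|_{\ell_1}\ge1$ and $\|(\mathbf I-\mathbf W)u\|\le w(S)$. Thus $w(S)\ge H^{-1/2}$.

Now take a unit vector $u\perp\mathbf 1$ with $\|\mathbf Wu\|=\rho_w$, and put $b=\|u\|_{\ell_1}$. By (3) and (4), $b^2\le2H\delta/\underline w$. After a change of sign, some entry of $u$ is at least $1/b$. At most $2b^2$ entries are at least $1/(2b)$, and some entry is negative. So two consecutive entries in sorted order differ by at least $1/(4b^3)$. Applying (3) to the cut between them gives

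$$2\delta\ge\frac{\underline w}{16b^6\sqrt H}\ge\frac{\underline w^4}{128H^{7/2}\delta^3}.$$

Hence $1/\delta\le4H^{7/8}/\underline w$, and the bound on $t_w$ follows. ∎

Let $\mathbf y(k)=\Pi\mathbf x(k)$, and let $\mathbf d(k)$ have rows $\nabla f_i(x_i(k))-\nabla f_i(x_*)$. Define

$$U(k)=\mathbb E\|\bar x(k)-x_*\|^2,\qquad V(k)=\mathbb E|\mathbf y(k)|_*^2,\qquad\Delta(k)=\mathbb Ef(\bar x(k))-f(x_*),$$

$$D(k)=\mathbb E|\mathbf d(k)|_2^2,\qquad Q(k)=\mathbb E|\boldsymbol\nu(k)|_2^2\le\bar M+2MD(k).$$

The next lemma measures disagreement in $|\cdot|_*$ instead of $|\cdot|_2$. The reason this is possible is that a few distant agents perturb the average gradient only in proportion to their number.

**Lemma 3.** *For each of the norms $|\cdot|_2$ and $|\cdot|_*$,*

$$\mathbb E|\mathbf d(k)|^2\le4\kappa\Delta(k)+2\kappa^2\,\mathbb E|\mathbf y(k)|^2.\tag{5}$$

*If $0<\eta\le1/10$ and $0\le\alpha_k\le\eta/(4\kappa)$, then*

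$$U(k+1)\le\big(1-2(1-\eta)\alpha_k\big)U(k)-\eta\alpha_k\Delta(k)+\frac{3\kappa}{\eta}\alpha_kV(k)+\frac{\alpha_k^2}{n}Q(k).\tag{6}$$

*Proof.* Drop the index $k$. Put $e=\bar x-x_*$ and $F=f(\bar x)-f(x_*)\ge\frac12\|e\|^2$. Smoothness and convexity give

$$\frac1n\sum_i\|\nabla f_i(\bar x)-\nabla f_i(x_*)\|^2\le2\kappa F,\qquad\|\nabla f_i(x_i)-\nabla f_i(\bar x)\|\le\kappa\|y_i\|,$$

and (5) follows.

Let $\mathbf y=\mathbf y'+\mathbf y''$ attain $|\mathbf y|_*$, and put $x_i'=\bar x+y_i'$. Split $e=(x_i'-x_*)+(\bar x-x_i')$. Strong convexity on the first part and smoothness on the second give

$$\langle e,\nabla f_i(x_i')\rangle\ge f_i(\bar x)-f_i(x_*)+\tfrac12\|e+y_i'\|^2-\tfrac\kappa2\|y_i'\|^2 .$$

Replacing $x_i'$ by $x_i$ changes the left side by at most $\kappa\|e\|\|y_i''\|$. Average over $i$, and use $|\mathbf y'|_1+\kappa|\mathbf y''|_1\le\sqrt\kappa|\mathbf y|_*$:

$$2\langle e,\bar d\rangle\ge2F+\|e\|^2-2\sqrt\kappa\|e\||\mathbf y|_*-\kappa|\mathbf y|_*^2\ge2\eta F+2(1-\eta)\|e\|^2-\frac{2\kappa}\eta|\mathbf y|_*^2 .$$

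The next value of $e$ is $e-\alpha\bar d-\alpha\bar\nu$. Expand its square, and use $\mathbb E\|\bar\nu\|^2=Q/n$, $\|\bar d\|\le|\mathbf d|_*$ and (5). This gives (6). ∎

## III. Analysis

### A. Slowly Decreasing Stepsizes

**Lemma 4.** *For $0<\eta\le1/10$ there are constants $C_0,C$, depending only on $\eta$, with the following property. Let $K=C_0(1+M)\kappa t_w$, let $\alpha_0=1/K$, and suppose that $0\le\alpha_{k+1}^{-1}-\alpha_k^{-1}\le1-2\eta$ for all $k$. Then, for all $m\ge1$,*

$$U(m)+\alpha_mV(m)\le\Big(1+\frac\eta4\Big)\frac{\bar M\alpha_m}{n}+C\kappa(\zeta^2\Gamma^2+\bar M\Lambda)\alpha_m^2+CR^2\exp\Big(-\sum_{k<m}\alpha_k\Big).$$

*Proof.* Take $C_0\ge4/\eta$. The constants $C$ below do not depend on $C_0$, which is fixed last. Define

$$\omega_0=1,\qquad\omega_{k+1}=\frac{\omega_k}{1-2(1-\eta)\alpha_k},\qquad\pi_k=\omega_{k+1}\alpha_k,$$

$$\mathcal S_\Delta=\sum_{k<m}\pi_k\Delta(k),\qquad\mathcal S_V=\sum_{k\le m}\pi_kV(k).$$

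Multiplying (6) by $\omega_{k+1}$ and summing gives

$$\omega_mU(m)+\eta\mathcal S_\Delta\le R^2+\frac{3\kappa}\eta\mathcal S_V+\frac1n\sum_{k<m}\pi_k\alpha_kQ(k).\tag{7}$$

For $s\le k$ we have $\pi_k\le e^{3(k-s)/K}\pi_s$ and $\alpha_s\le e^{(k-s)/K}\alpha_k$. Also $3/K\le1/(2t_w)$. By Cauchy–Schwarz, for every non-increasing sequence $b_k\ge0$ and all real $u_s$,

$$\sum_{k\le m}\pi_kb_k\Big(\sum_{s<k}\alpha_se^{-(k-s)/t_w}u_s\Big)^2\le\frac{2t_w^2}{K^2}\sum_{s<m}\pi_sb_su_s^2.\tag{8}$$

*Disagreement.* Let $\mathbf h=\Pi\mathbf h$ have rows $\nabla f_i(x_*)$. Then

$$\mathbf y(k)=\mathbf W^k\mathbf y(0)-\sum_{s<k}\alpha_s\mathbf W^{k-s}\Pi\big(\mathbf h+\boldsymbol\nu(s)+\mathbf d(s)\big).\tag{9}$$

We bound the contributions of the four terms to $\mathcal S_V$.

The initial term contributes at most $Ct_wR^2/K\le CR^2/\kappa$.

For $k\ge1$, summation by parts shows that the sum involving $\mathbf h$ equals

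$$\mathbf G\Big[\alpha_{k-1}\mathbf h+\sum_{s=1}^{k-1}(\alpha_{s-1}-\alpha_s)\mathbf W^{k-s}\mathbf h-\alpha_0\mathbf W^k\mathbf h\Big].$$

Since $0\le\alpha_{s-1}-\alpha_s\le\alpha_s/K$, the bracket has $|\cdot|_2$ norm at most $3\alpha_{k-1}\zeta$. The contribution is at most $C\zeta^2\Gamma^2\sum_{k<m}\pi_k\alpha_k^2$.

The noise sum equals $\mathbf G\sum_{s<k}\alpha_s(\mathbf I-\mathbf W)\mathbf W^{k-1-s}\Pi\boldsymbol\nu(s)$, and its summands are orthogonal in expectation. Put $a_{s,j}=\mathbb E|\mathbf W^j\Pi\boldsymbol\nu(s)|_2^2\le\rho_w^{2j}Q(s)$. The contribution is at most

$$C\chi\Gamma^2\sum_{s<m}\pi_s\alpha_s^2\sum_{j\ge0}e^{3(j+1)/K}(a_{s,j}-a_{s,j+1})\le C\chi\Gamma^2\sum_{s<m}\pi_s\alpha_s^2Q(s),$$

again by summation by parts. Using $|\cdot|_*\le|\cdot|_2$ directly gives the same bound with $1/\delta$ in place of $\chi\Gamma^2$. We may therefore use $\Lambda$.

By Lemma 1, (8) and (5), the sum involving $\mathbf d$ contributes at most $C(t_w/K)^2(\kappa\mathcal S_\Delta+\kappa^2\mathcal S_V)$. Altogether,

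$$\kappa\mathcal S_V\le CR^2+C\kappa\sum_{k<m}\pi_k\alpha_k^2\big(\zeta^2\Gamma^2+\Lambda Q(k)\big)+CC_0^{-2}(\mathcal S_\Delta+\kappa\mathcal S_V).$$

All these sums are finite. For large $C_0$, combining this with (7) gives

$$\omega_mU(m)+\frac\eta2\mathcal S_\Delta+\kappa\mathcal S_V\le CR^2+C\kappa\zeta^2\Gamma^2\sum_{k<m}\pi_k\alpha_k^2+\sum_{k<m}\pi_kb_kQ(k),\tag{10}$$

where $b_k=\alpha_k/n+C\kappa\Lambda\alpha_k^2$. This sequence is non-increasing, and $b_k\le C/K$ because $\Lambda\le t_w$.

*Multiplicative noise.* Put $Z=\sum_{k<m}\pi_kb_kD(k)$ and $B=\sum_{k<m}\pi_kb_k$. The last sum in (10) is at most $\bar MB+2MZ$. We have

$$\mathbb E|\mathbf h+\boldsymbol\nu(s)+\mathbf d(s)|_2^2\le2\zeta^2+\bar M+2(1+M)D(s).$$

Applying (5), (9) and (8) in the norm $|\cdot|_2$ yields

$$Z\le\frac{C\kappa}K\mathcal S_\Delta+\frac{C\kappa^2t_w}{K^2}R^2+\frac{C\kappa^2t_w^2}{K^2}\big[(2\zeta^2+\bar M)B+2(1+M)Z\big].$$

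Since $M(2\zeta^2+\bar M)\le(1+M)\bar M$, it follows that $MZ\le CC_0^{-1}(\mathcal S_\Delta+R^2+\bar MB+MZ)$. For large $C_0$ we obtain $2MZ\le\frac\eta4(\mathcal S_\Delta+R^2+\bar MB)$. Thus (10) becomes

$$\omega_mU(m)+\frac\eta4\mathcal S_\Delta+\kappa\mathcal S_V\le CR^2+C\kappa\zeta^2\Gamma^2\sum_{k<m}\pi_k\alpha_k^2+\Big(1+\frac\eta4\Big)\bar MB.\tag{11}$$

*Summation.* For $j=1,2$ we have $\alpha_{k+1}^j\ge\alpha_k^j(1-j(1-2\eta)\alpha_k)$, so

$$\omega_{k+1}\alpha_{k+1}^j-\omega_k\alpha_k^j\ge\big[2-2\eta-j(1-2\eta)\big]\pi_k\alpha_k^j .$$

Telescoping gives $\sum_{k<m}\pi_k\alpha_k\le\omega_m\alpha_m$ and $\sum_{k<m}\pi_k\alpha_k^2\le\omega_m\alpha_m^2/(2\eta)$. Finally, $\mathcal S_V\ge\omega_m\alpha_mV(m)$ and $\omega_m\ge\exp(\sum_{k<m}\alpha_k)$. Divide (11) by $\omega_m$. ∎

### B. Arbitrary Stepsizes

Irregular stepsizes might try to evaluate gradients only at times when the agents agree. To exclude this, we change time so that each iteration receives a duration at most proportional to its weight, while most of the weight is delayed by one common lag.

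**Lemma 5.** *Let $m\le T$ and $\tau\ge1$ be integers. Let $v_0,\dots,v_{m-1}\ge0$ satisfy $\sum_kv_k^2\le\tau/(512T)$. Then there are real numbers $\theta_0\le\dots\le\theta_m$ such that*

$$\theta_k\ge k,\qquad\theta_{k+1}-\theta_k\le32Tv_k,\qquad\sum_{k:\ \theta_{k+1}\ne k+\tau}v_k\le\frac18 .$$

*Proof.* Put $c_k=32Tv_k$. Define a forward and a backward sequence by

$$q_0=0,\quad q_{k+1}=(q_k+1-c_k)_+,\qquad q_m'=0,\quad q_k'=(q_{k+1}'+1-c_k)_+ .$$

The sequences $k+\tau-1-q_k$ and $k+q_k'$ have increments $\min\{c_k,q_k+1\}$ and $\min\{c_k,q_{k+1}'+1\}$, respectively. For each sequence, the increments sum to at most $m\le T$. Let $\theta_k$ be the larger of the two. Then $\theta_k\ge k$, and the increments of $\theta$ lie in $[0,c_k]$.

If $\theta_{k+1}\ne k+\tau$, then $q_{k+1}>0$ or $q_{k+1}'+1>\tau$. If also $c_k\le\tau$, then one of the two increments at $k$ equals $c_k$. Such indices have $\sum c_k\le2T$, and hence $\sum v_k\le1/16$. The indices with $c_k>\tau$ have $\sum v_k\le(32T/\tau)\sum v_k^2\le1/16$. ∎

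The next lemma supplies the local gradients at the optimum for our hard problem.

**Lemma 6.** *Let $\tau\ge1$, and let $\gamma$ be given by one of the following cases:*

1. *$\mathbf W$ is symmetric positive semidefinite, and $\gamma=\Gamma_\tau$;*
2. *$\Gamma\ge2\tau$, and $\gamma=\Gamma/2$;*
3. *$w_{ii}\ge\underline w$ for all $i$, $6t_w\le\underline w^\tau n$, and $\gamma=\underline w^\tau/2$.*

*Then there are $\mathbf h=\Pi\mathbf h\in\mathbb R^{n\times n}$ with $|\mathbf h|_2\le1$ and a linear functional $\ell$ with $|\ell(\mathbf y)|\le|\mathbf y|_*$ such that*

$$\ell(\mathbf G_\tau\mathbf h)\ge\gamma,\qquad\ell(\mathbf G_j\mathbf h)\ge-2\gamma\quad\text{for all }j\ge1.$$

*Proof.* In case 1 we may assume $\Gamma_\tau>0$. Let $\mathbf h_0$ attain $\Gamma_\tau$, and let $\ell=\frac1n\langle\mathbf q,\cdot\rangle$ be a norming functional for $\mathbf G_\tau\mathbf h_0$. Then $|\mathbf G_\tau\mathbf q|_2\ge\Gamma_\tau$. Take $\mathbf h=\mathbf G_\tau\mathbf q/|\mathbf G_\tau\mathbf q|_2$. We get $\ell(\mathbf G_\tau\mathbf h)=|\mathbf G_\tau\mathbf q|_2$, and $\ell(\mathbf G_j\mathbf h)\ge0$ because $\mathbf G_j\mathbf G_\tau$ is positive semidefinite.

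In case 2, let $\mathbf h=\Pi\mathbf h$ attain $\Gamma$, and let $\ell$ be a norming functional for $\mathbf G\mathbf h$. Then $|\ell(\mathbf G_j\mathbf h)|\le\Gamma$ and $\ell(\mathbf G_\tau\mathbf h)\ge\Gamma-(\tau-1)$.

In case 3, take $\mathbf h=\Pi$ and $\ell(\mathbf y)=\frac1n\operatorname{tr}\mathbf y$. Then $\ell(\mathbf W^k\Pi)\ge\underline w^k-1/n$ and $|\ell(\mathbf W^k\Pi)|\le\rho_w^k$. Consequently,

$$\ell(\mathbf G_j\mathbf h)\ge\underline w^j-\frac1n-\sum_{k\ge1}\min\Big\{\frac1n,\rho_w^k\Big\}\ge\underline w^j-\frac{3t_w}n\ge\underline w^j-\gamma.\qquad∎$$

## IV. Main Results

Our stepsizes are first constant, then decay like $1/k$, and finally vanish.

**Theorem 1.** *Suppose Assumptions 1–3 hold. Let $0<\eta\le1/10$, let $K=C_0(1+M)\kappa t_w$ with $C_0=C_0(\eta)$ sufficiently large, and let $T\ge K$. Put $m=\lceil(1-\eta)T\rceil$ and*

$$\alpha_k=\frac1{\mu\max\{K,(1-2\eta)(k-\eta T)\}}\quad(k<m),\qquad\alpha_k=0\quad(k\ge m).$$

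*Then, for every problem in $\mathcal P$,*

$$\operatorname{err}(T)\le(1+10\eta)\frac{\bar M}{n\mu^2T}+C\,\frac{\kappa(\zeta^2\Gamma^2+\bar M\Lambda)}{\mu^2T^2}+CR^2e^{-\eta T/K},\tag{12}$$

*where $C$ depends only on $\eta$.*

*Proof.* The iterates up to time $m$ do not change if we use the first formula for all $k$. Apply Lemma 4 to that sequence, and call the resulting bound $E$. For this sequence,

$$(1-2\eta)^2T\le\alpha_m^{-1}\le T,\qquad\sum_{k<m}\alpha_k\ge\eta T/K .$$

Thus $U(m)\le E$ and $\mathbb E|\mathbf y(m)|_2^2\le nV(m)\le nTE$.

The remaining $T-m\ge\eta T/2$ iterations preserve the average and contract the disagreement. Hence $\operatorname{err}(T)\le(1+nTe^{-\eta\delta T})E$. Since $n/\delta\le e^{\delta T/C_0}$ and $\delta T\ge C_0$, we have $nTe^{-\eta\delta T}\le\eta/4$ for large $C_0$. Finally, $(1+\eta/4)^2(1-2\eta)^{-2}\le1+10\eta$. ∎

*Remark 1.* With the problem parameters fixed, (12) gives the transient time $\mathcal O(N_w+n/\delta+\delta^{-1}\ln^2(n/\delta))$ on every network. This is always $\mathcal O(n/\delta^2)$. For $T\ge K/\eta$, inequality (11) also bounds a weighted average of the objective gaps, the criterion used in [2], [3], by $C\mu$ times the right side of (12). If $T$ is unknown, one can restart with doubling horizons and report the last completed run, at the cost of a constant factor.

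We now bound the error from below, for all stepsizes at once.

**Theorem 2.** *Let $\kappa>1$ and $1\le\tau\le T$, and let $\gamma$ be as in Lemma 6. There is a problem in $\mathcal P$ for which, with probability at least $1/2$, the inequality*

$$\|\bar x(T)-x_*\|^2\ge c\min\Big\{R^2,\ \frac{\tau\sigma^2}{n\mu^2T},\ \frac{(\kappa-1)^2}{\kappa}\cdot\frac{\zeta^2\gamma^2}{\mu^2(T+\kappa t_w)^2}\Big\}\tag{13}$$

*holds simultaneously for all $\alpha_0,\dots,\alpha_{T-1}\in[0,1/\mu]$. The constant $c>0$ is universal. For $\tau=1$, the statement holds for every $\mathbf W$ with the third entry of the minimum deleted.*

*Proof.* Let $\epsilon^2$ be the right side of (13), with $c\le1/512$. We may assume $\epsilon>0$. Take $\mathbf h$ and $\ell$ from Lemma 6. For the last assertion, take $\mathbf h=0$.

*The problem.* Write $x=(r,z,u)\in\mathbb R\times\mathbb R^n\times\mathbb R^{(nT)^2}$. Define

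$$\psi(b)=\sqrt{\epsilon^2+\|b\|^2}-\epsilon,\qquad\mathcal C=\{(-a,b)\in\mathbb R\times\mathbb R^n:a\ge\psi(b)\},$$

$$\Phi(r,z)=\max_{q\in\mathcal C}\big\{\langle q,(r,z)\rangle-\tfrac12\|q\|^2\big\}.$$

The function $\Phi$ is convex. Its gradient is the projection onto the closed convex set $\mathcal C$, and so is 1-Lipschitz. Put

$$f_i(x)=\tfrac12\|x\|^2+(\kappa-1)\Phi(r,z)-\zeta\langle h_i,z\rangle,\qquad x_i(0)=(R,0,0).$$

Since $0\in\mathcal C$ and $\bar h=0$, we have $x_*=0$. Let the noise be $(0,0,\sigma\xi_i(k))$, where the $\xi_i(k)$ are independent and uniform on the signed coordinate vectors. This problem belongs to $\mathcal P$.

With probability at least $1/2$, the $nT$ vectors $\xi_i(k)$ with $k<T$ are pairwise orthogonal. Fix such an outcome and any stepsizes in $[0,1]$. Suppose, for a contradiction, that $\|\bar x(T)\|\le\epsilon$.

*The weights.* Put

$$P_k=\prod_{s=k}^{T-1}(1-\alpha_s),\qquad v_k=\alpha_kP_{k+1}=P_{k+1}-P_k\ge0 .$$

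Let $(-a_i(k),b_i(k))$ be the projection of $(r_i(k),z_i(k))$ onto $\mathcal C$, and let $\hat{\mathbf y}(k)=\sum_{s<k}v_s\mathbf W^{k-s}\mathbf h$. Unrolling (2) gives

$$\begin{aligned}P_k\mathbf r(k)&=P_0R\,\mathbf 1+(\kappa-1)\sum_{s<k}v_s\mathbf W^{k-s}\mathbf a(s),\\P_k\mathbf z(k)&=\zeta\hat{\mathbf y}(k)-(\kappa-1)\sum_{s<k}v_s\mathbf W^{k-s}\mathbf b(s).\end{aligned}\tag{14}$$

Because $a_i(k)\ge0$, all $r_i(k)$ are nonnegative and $P_k\bar r(k)$ is nondecreasing. Since $\bar r(T)\le\epsilon\le R/4$, we obtain

$$P_k\bar r(k)\le\epsilon,\qquad\sum_{k<T}v_k\bar a(k)\le\frac\epsilon{\kappa-1},\qquad\frac34\le\sum_{k<T}v_k=1-P_0\le1.\tag{15}$$

Orthogonality gives $\|\bar u(T)\|^2=\frac{\sigma^2}n\sum_kv_k^2$, so

$$\sum_{k<T}v_k^2\le\frac\tau{512T}.\tag{16}$$

For $\tau=1$, (15) and (16) contradict the Cauchy–Schwarz inequality. This proves the last assertion.

*Small bias forces small disagreement.* As $r_i\ge0$, the projection satisfies

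$$a_i=\psi(b_i),\qquad z_i=b_i+(r_i+a_i)\nabla\psi(b_i).$$

Also $a_i\le\|b_i\|$ and $\|\nabla\psi(b_i)\|\le\min\{1,\|b_i\|/\epsilon\}$. With (15), this gives

$$P_k\|z_i(k)\|\le3\|b_i(k)\|+P_k|r_i(k)-\bar r(k)| .$$

Put $B_k=|\mathbf b(k)|_*$ and $I_k=\kappa\sum_{s<k}v_se^{-(k-s)/t_w}B_s$. The first line of (14) and Lemma 1 give $|P_k\Pi\mathbf r(k)|_*\le6I_k$. Therefore $|P_k\mathbf z(k)|_*\le3B_k+6I_k$. Applying $\mathbf W^j\Pi$ to the second line of (14), we find

$$\zeta|\mathbf W^j\hat{\mathbf y}(k)|_*\le e^{-j/t_w}(18B_k+42I_k)\qquad(j\ge0).\tag{17}$$

If $\|b\|\le\epsilon$, then $\psi(b)\ge\|b\|^2/(3\epsilon)$. Otherwise $\psi(b)\ge\|b\|/3$. Splitting the rows accordingly gives $B_k\le\sqrt{3\epsilon\bar a(k)}+3\sqrt\kappa\,\bar a(k)$. By (15) and Cauchy–Schwarz,

$$S:=\sum_{k<T}v_kB_k\le\frac{5\sqrt\kappa}{\kappa-1}\,\epsilon.\tag{18}$$

*The disagreement cannot be small.* By (16), each $v_k$ is less than $1/8$. So the indices $k$ with $\sum_{s<k}v_s\ge1/2$ carry weight at least $1/8$, and one of them, say $m$, has $B_m\le8S$. Apply Lemma 5 to $v_0,\dots,v_{m-1}$, and set $\theta_{m+1}=\infty$. Exchanging the sums gives

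$$\sum_{k=0}^m\int_{\theta_k}^{\theta_{k+1}}\mathbf W^{\lfloor t\rfloor-k}\hat{\mathbf y}(k)\,dt=\sum_{s<m}v_s\int_{\theta_{s+1}}^\infty\mathbf W^{\lfloor t\rfloor-s}\mathbf h\,dt.\tag{19}$$

Each integral on the right is a convex combination of $\mathbf G_j\mathbf h$ and $\mathbf G_{j+1}\mathbf h$ for some $j\ge1$. It equals $\mathbf G_\tau\mathbf h$ when $\theta_{s+1}=s+\tau$. Such indices carry weight at least $3/8$, and the others carry at most $1/8$. Hence $\ell$ takes a value at least $\frac38\gamma-\frac28\gamma=\gamma/8$ on (19).

We bound the left side of (19) using (17). The terms $B_k$ contribute at most

$$18\Big(32T\sum_{k<m}v_kB_k+2t_wB_m\Big)\le18(32T+16t_w)S .$$

For each $s$, the intervals $[\theta_k,\theta_{k+1})$ with $k>s$ are disjoint subsets of $[s+1,\infty)$. So the terms $I_k$ contribute at most

$$42\kappa\sum_{s<m}v_sB_s\int_{s+1}^\infty e^{-(\lfloor t\rfloor-s)/t_w}dt\le42\kappa t_wS .$$

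Thus $\zeta\gamma/8\le576(T+\kappa t_w)S$. This contradicts (18) when the universal constant $c$ is small enough. ∎

### A. Comparison with Centralized Implementation

The two bounds match. To state the dependence on the problem parameters, put

$$\mathcal L=\ln\frac{e\kappa n(\zeta^2+\mu^2R^2)}{\delta\sigma^2},$$

and consider the condition

$$M=0,\qquad\kappa\ge2,\qquad\sigma\le\min\{\zeta,\mu R\}.\tag{20}$$

**Theorem 3 (Optimal Transient Time).** *Suppose Assumption 2 holds and $w_{ii}\ge\underline w>0$ for all $i$. Let $\kappa>1$ and $\beta>1$.*

*(a) There are constants $c,C>0$, depending only on $\underline w,\beta,\mu,L,\sigma,M,\zeta,R$, such that*

$$c(1+N_w)\le K_\beta\le C(1+N_w).$$

*(b) There are constants $c,C,N_0>0$, depending only on $\underline w$ and $\beta$, such that (20) and $N_w\ge N_0$ imply*

$$c\,\frac{\kappa n\Gamma^2\zeta^2}{\sigma^2}\le K_\beta\le C\Big(\frac{\kappa n\Gamma^2\zeta^2}{\sigma^2}+\kappa t_w\mathcal L\Big).$$

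*The lower bounds remain valid if the stepsizes in $[0,1/\mu]$ may depend on the problem and on all the noise.*

*Proof.* In each part, constants depend only on the parameters listed there.

Choose $\eta\le1/10$ with $1+10\eta<\beta$. Lemma 2 gives $\Lambda\le\Gamma^2/\underline w$. The right side of (12) is therefore at most $\beta\bar M/(nT)$ whenever

$$T\ge C\kappa n\Gamma^2\Big(1+\frac{\zeta^2}{\bar M}\Big)+CK\ln\Big(e+\frac{nKR^2}{\bar M}\Big).$$

Under (20), this gives the upper bound in (b). By Lemmas 1 and 2, it also gives the upper bound in (a).

For the lower bounds we may assume that $N_w$ is large, since $K_\beta\ge1$. Let $c_1$ be the constant of Theorem 2, and fix the least integer $\tau>2\beta\bar M/(c_1\sigma^2)$. If $\Gamma\ge2\tau$, then case 2 of Lemma 6 applies. Otherwise $n\ge N_w/(4\tau^2)$, and case 3 applies by Lemma 2. In either case $\gamma\ge c_2\Gamma$ for a constant $c_2>0$.

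Put

$$X=\frac{(\kappa-1)^2}\kappa\cdot\frac{n\Gamma^2\zeta^2}{\bar M},\qquad T=\lfloor c_3X\rfloor,\qquad c_3=\frac{c_2^2}{4\tau}.$$

We have $X\ge c\kappa N_w$. For large $N_w$, it follows with Lemma 2 that $T\ge\max\{\tau,\kappa t_w\}$ and $R^2\ge\tau\sigma^2/(nT)$. The third entry in (13) is at least $c_2^2X\bar M/(4nT^2)\ge\tau\sigma^2/(nT)$. Hence

$$\mathcal E(T)\ge\frac{c_1\tau\sigma^2}{2nT}>\frac{\beta\bar M}{nT},$$

so $K_\beta>T$. Both lower bounds follow. The last assertion holds because (13) is simultaneous in the stepsizes. ∎

*Remark 2.* Some condition on the diagonal is needed in (a). For $\mathbf W=\mathbf J+n^{-1/4}\Pi$ we have $N_w=\Theta(\sqrt n)$. Taking a nonzero step only at every second iteration gives DSGD with $\mathbf W^2$, for which $n\Gamma^2=\mathcal O(1)$. Theorem 1 then yields $K_3=\mathcal O(\ln^2n)$.

Before the transient time, it pays to space the gradient steps apart. The next theorem shows that even spacing is optimal.

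**Theorem 4.** *Let $\mathbf W$ be symmetric positive semidefinite and satisfy Assumption 2, and suppose (20) holds. There is a universal constant $C_1$ such that, for all $T\ge C_1\kappa\mathcal L^3/\delta$,*

$$\mathcal E(T)=\Theta\Big(\min_{\tau\ge1}\Big\{\frac{\tau\sigma^2}{n\mu^2T}+\frac{\kappa\zeta^2\Gamma_\tau^2}{\mu^2T^2}\Big\}\Big),$$

*with universal implied constants.*

*Proof.* Call the two terms $A_\tau$ and $A_\tau'$. The first increases with $\tau$, and the second does not increase. Let $\tau_*$ be the least $\tau$ with $A_\tau'\le A_\tau$. The minimum then lies between $A_{\tau_*}/2$ and $2A_{\tau_*}$. From $\Gamma_\tau\le e^{-\delta\tau}/\delta$ we get $\tau_*\le2\mathcal L/\delta$. Also $t_w\le\mathcal L/\delta$.

For the lower bound, note that $T\ge\max\{\kappa t_w,\tau_*\}$ and $R^2\ge A_{\tau_*}$. If $\tau_*=1$, use the last assertion of Theorem 2. Otherwise apply Theorem 2 with $\tau=\tau_*-1$ and $\gamma=\Gamma_\tau$. In both cases $\mathcal E(T)\ge cA_{\tau_*}$.

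For the upper bound, let $\tau=\tau_*$ and use a nonzero stepsize once every $2\tau$ iterations. This is DSGD with matrix $\mathbf W'=\mathbf W^{2\tau}$ and horizon $T'=\lfloor T/(2\tau)\rfloor$. Leftover iterations with zero stepsize do not increase the error. Mark the quantities belonging to $\mathbf W'$ by primes.

For $\lambda\in[0,1)$,

$$\frac{\lambda^{2\tau}}{1-\lambda^{2\tau}}=\frac{\lambda^\tau}{1-\lambda}\cdot\frac{\lambda^\tau}{1+\lambda+\dots+\lambda^{2\tau-1}},$$

and the last factor is at most $1/\tau$. Hence $\Gamma'\le\Gamma_\tau/\tau$. Also $\chi'\le1$, so $\Lambda'\le\Gamma'^2$. Finally, $\delta'\ge\delta$ and $1/\delta'\le1+1/(2\tau\delta)$, which give $\tau t_w'\le3\mathcal L^2/\delta$.

Put $x=T\delta/(\kappa\mathcal L^2)\ge C_1\mathcal L$. Then $T'/K'\ge cx\ge1$, and Theorem 1 with $\eta=1/10$ gives

$$\operatorname{err}(T)\le C\big(A_\tau+A_\tau'+R^2e^{-cx}\big).$$

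Since $R^2/A_1\le x\mathcal L^2e^{\mathcal L}$, the last term is at most $A_1$ when $C_1$ is large. ∎

**Corollary 1.** *In Theorem 4, suppose also that $\mathbf W$ is invariant under a transitive group of permutations of the agents, and that $\rho_w\ge1/2$. Then*

$$\mathcal E(T)=\Theta\Big(\frac{\sigma^2}{n\mu^2T}\Big[1+\frac1{1-\rho_w}\ln\Big(1+\frac{\kappa n\zeta^2}{(1-\rho_w)\sigma^2T}\Big)\Big]\Big).$$

*Proof.* The orthogonal projector onto the eigenspace of $\rho_w$ is invariant under the group, so its rows have equal norms. Using it as $\mathbf h$, after normalization, shows that $\Gamma_\tau=\rho_w^\tau/\delta$.

With $Y=\kappa n\zeta^2/(\delta\sigma^2T)$, the number $\tau_*$ is the least $\tau$ such that $Y\rho_w^{2\tau}\le\delta\tau$. We have $e^{-2\delta}\le\rho_w\le e^{-\delta}$. For $s\ge0$, we also have $e^s-1\le se^{2s}$ and $se^{4s}\le e^{5s}-1$. Therefore

$$\frac{\ln(1+Y)}{5\delta}\le\tau_*\le1+\frac{\ln(1+Y)}\delta.\qquad∎$$

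## V. Examples

We fix the problem parameters and let $n$ grow.

### A. A Clique with One Pendant Agent

Let agents $1,\dots,n-1$ form a clique, and join agent $n$ to agent 1. Use the lazy Metropolis weights $w_{ij}=1/(2\max\{\deg i,\deg j\})$ on the edges. The Rayleigh quotient of $\Pi\mathbf 1_{\{n\}}$ gives $\delta\le2/n$.

Let $h\perp\mathbf 1$ be a unit vector, and let $u\perp\mathbf 1$ solve $(\mathbf I-\mathbf W)u=h$. The last equation gives $|u_n-u_1|\le2n$. On the clique, $u$ solves a Laplace equation with spectral gap at least $1/4$ and a right side of norm at most 2. So its restriction there is within Euclidean distance 8 of a constant. It follows that $\|\mathbf Gh\|_{\ell_1}=\|\mathbf Wu\|_{\ell_1}=\mathcal O(n)$.

Since also $N_w\ge\rho_w^2/\delta^2$, we obtain $\delta=\Theta(1/n)$ and $N_w=\Theta(n^2)$. The stepsizes of [1] need $\Theta(n^3)$ iterations on this network, by the upper and lower bounds of that paper. The optimal transient time is $\Theta(n^2)$.

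### B. Rings

On a ring with weights $(1/4,1/2,1/4)$, the first cosine mode shows that $N_w=\Theta(n/\delta^2)=\Theta(n^5)$. No stepsizes in $[0,1/\mu]$ improve this order.

With weights $(1/6,1/2,1/3)$, the eigenvalues are $\lambda=\frac12+\frac12\cos\vartheta+\frac{\mathrm i}6\sin\vartheta$, where $\vartheta\in\frac{2\pi}n\mathbb Z\cap(-\pi,\pi]$. The gap is still $\Theta(n^{-2})$, but $|1-\lambda|=\Theta(|\vartheta|)$. The same mode now gives $N_w=\Theta(n^3)$. The optimal transient time is $\Theta(n^3)$, whereas the bound of [1] is $\mathcal O(n^5)$.

## VI. Conclusions

With optimal stepsizes, the transient time of DSGD is governed by the $\ell_2\to\ell_1$ norm of the Green matrix, on every network with self-weights bounded below. For symmetric positive semidefinite weights, evenly spaced gradient steps give the optimal error at all horizons beyond a burn-in period.

Three questions remain. The lower bound does not cover stepsizes that are negative, exceed $1/\mu$, or differ between agents. The sharp dependence on the problem parameters assumes $\sigma\le\zeta$, and for $\zeta\ll\sigma$ the noise term of [3] can be smaller than ours. For nonsymmetric weights we have determined the transient time, but not the optimal error before it.
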